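\documentclass[oneside,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=false,pdfborder={0 0 0}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\zem}{\mathfrak{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ex}[1]{\mathrm{e}^{\phi_{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oshort}{\ominus}
\newcommand{\olong}{\oplus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
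\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Screening kernels and symplectic fermions]{The screening kernel of type $B_n,\ell=4$ and symplectic fermions: a proof by groundstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kernels of screening operators in lattice vertex algebras are a main source of logarithmic conformal field theories. Flandoli and Lentner showed that the kernel attached to $B_n,\ell=4$ is the even part of $n$ pairs of symplectic fermions.

We give a simpler proof. The usual map from the symplectic fermions to the lattice algebra preserves the Virasoro element, and this element is quadratic in the fermions. As a consequence, injectivity and surjectivity only have to be checked in conformal dimension zero, where both sides are spanned by the vacuum.

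The proof needs neither graded dimensions nor the boson--fermion correspondence, and it treats all $n$ at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The screening charge method attaches to a semisimple Lie algebra $\g$ and a suitable even number $\ell$ a vertex algebra $\W_{\g,\ell}$, whose modules are expected to be governed by a small quantum group. Since $\W_{\g,\ell}$ is defined as a kernel, it is much easier to write down some of its elements than to show that one has found them all. This article gives a short proof of the main theorem of Flandoli and Lentner \cite{FL18}, which settles this problem for one series: for every $n\geq1$ there is an isomorphism of vertex operator algebras
$$\W_{B_n,\ell=4}\;\cong\;\V_{\SF_n^{even}},$$
where the right-hand side is the even part of $n$ pairs of symplectic fermions.\\

For $\g=\mathfrak{sl}_2$ the method produces the triplet algebras \cite{FHST04,AM08}, and for simply-laced $\g$ it is developed in \cite{FT10,Sug21}. Symplectic fermions were introduced by Kausch \cite{Kau95}. Their even part is $C_2$-cofinite and not rational \cite{Abe07}, and its modules form a non-semisimple modular tensor category \cite{McR23}. The isomorphism carries these properties over to $\W_{B_n,\ell=4}$.

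The map behind the isomorphism is classical \cite{FMS86,Kau95}. Davydov and Runkel \cite[Section 3.2]{DR17} construct it for all $n$, as an embedding into the lattice algebra that preserves the Virasoro element. The difficulty is to show that it reaches the whole kernel, and we know of two earlier arguments for this. In \cite[Section 7]{FL18} graded dimensions are compared. This uses the decomposition of the rank one lattice modules under the screening operator, and Jacobi's triple product identity. The shorter argument is that of Kausch \cite[Sections 2.1 and 3]{Kau95}; see \cite[Section 2.3.3]{BCDN23} for several pairs. One first identifies the lattice algebra with a $(\xi,\eta)$ ghost system by the boson--fermion correspondence. This supplies a basis of fermionic monomials, in which the kernel can be read off. Here the work lies in the correspondence, which itself asserts that certain fermions produce all of a bosonic space.

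Both arguments analyse the screening operators in every conformal dimension. We show that dimension $0$ is enough: a nonzero $\N_0$-graded module of the symplectic fermions always has states of dimension $0$, and we apply this to the kernel and the cokernel of the map. The fact about modules is known. Kausch notes it for one pair when he constructs logarithmic modules \cite[Section 3.1]{Kau95}, and it also follows from \cite[Section 2.2]{Run14}. Comparing two expressions for a Virasoro element in order to restrict singular vectors is likewise a familiar device from the theory of conformal embeddings, see e.g.\ \cite{AKMPP18}. Our contribution is only to apply it to the screening kernel, which we have not seen done elsewhere.\\

In Section \ref{sec_setting} we fix notation for lattice vertex algebras. The only results we quote without proof are general identities for vertex operators and the standard constructions of the lattice algebra and the symplectic fermions, with their Virasoro elements.\\

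In Section \ref{sec_Bn} we define $\W_{B_n,\ell=4}$, write it as the even part of a super vertex algebra $\K$, and compute the groundstates of $\K$.\\

In Section \ref{sec_SF} we prove the fact about modules, construct the map from a single operator product, and deduce the isomorphism (Theorem \ref{thm_main}).

\section{Setting and general results}\label{sec_setting}

\subsection{Mode operators}

In a super vertex algebra with vacuum $\vac$ and translation operator $\partial$ we write $\Y(a,z)=\sum_{m\in\Z}a_mz^{-m-1}$. We use the following consequences of the axioms \cite[Chapter 4]{Kac98}. We have $\Y(\partial a,z)=\frac{d}{dz}\Y(a,z)$, and the zero mode $a_0$ is a super derivation that kills $\vac$. For odd elements $a,b$, the commutator formula and the normally ordered product give, on every module,
\begin{align}
 [a_m,b_k]_+&=\sum_{l\geq0}\binom{m}{l}(a_lb)_{m+k-l},\label{eq_commutator}\\
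 (a_{-1}b)_1&=\sum_{m\geq1}a_{-m}b_m-\sum_{m\geq0}b_{-m}a_m.\label{eq_normal}
\end{align}
For a Virasoro element $T$, the eigenvalues of $L_0:=T_1$ are called \emph{conformal dimensions}, and $\M_h$ denotes the $h$-eigenspace of a module $\M$. The lowest nonzero eigenspace consists of the \emph{groundstates}. If $a$ has conformal dimension $1$, then
\begin{equation}\label{eq_degree}
 a_m\M_h\subset\M_{h-m}.
\end{equation}

\subsection{The lattice vertex algebra}

Let $\Lambda$ be a positive-definite integral lattice. Choose a bimultiplicative function $\kappa:\Lambda\times\Lambda\to\{\pm1\}$ with
$$\kappa(\lambda,\mu)\kappa(\mu,\lambda)=(-1)^{(\lambda,\mu)+(\lambda,\lambda)(\mu,\mu)}.$$
We recall the super vertex algebra $\V_\Lambda$ from \cite[Sections 5.4 and 5.5]{Kac98}, in the notation of \cite{FL18}. As a vector space
$$\V_\Lambda=\bigoplus_{\lambda\in\Lambda}\V_\lambda,\qquad \V_\lambda=\{u\,\ex{\lambda}\},\qquad \vac=\ex{0}.$$
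Here $u$ runs through the polynomials in symbols $\partial^k\phi_\alpha$, $k\geq1$, which are linear in $\alpha\in\Lambda\otimes\CC$. The symbol $\partial^k\phi_\alpha$ has degree $k$, and $|u|$ is the degree of a homogeneous polynomial. The parity of $\V_\lambda$ is that of $(\lambda,\lambda)$. The only vertex operators we have to evaluate are
\begin{equation}\label{eq_vertex}
 \Y(\ex{\lambda},z)\,\ex{\mu}
 =\kappa(\lambda,\mu)\,z^{(\lambda,\mu)}\,
 \exp\Big(\sum_{k\geq1}\frac{z^k}{k!}\,\partial^k\phi_\lambda\Big)\,\ex{\lambda+\mu}.
\end{equation}

\begin{definition}
The \emph{screening operator} of momentum $\alpha\in\Lambda$ is the zero mode $\zem_\alpha:=(\ex{\alpha})_0$. It maps $\V_\lambda$ to $\V_{\lambda+\alpha}$.
\end{definition}

\begin{remark}
Another choice of $\kappa$ changes $\zem_\alpha$ by a sign on each $\V_\lambda$, and it gives a super vertex algebra isomorphic to the first by a rescaling of each $\V_\lambda$. Neither affects kernels of screening operators, so we may choose $\kappa$ as we like.
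\end{remark}

\subsection{Virasoro action}

Let $\eps_1,\ldots,\eps_n$ be an orthonormal basis of $\Lambda\otimes\CC$. Each $Q\in\Lambda\otimes\CC$ defines a Virasoro element of central charge $n-12(Q,Q)$, see \cite{Kac98,DM06}:
\begin{equation}\label{eq_TQ}
 T^Q=\frac12\sum_{i=1}^n(\partial\phi_{\eps_i})^2+\partial^2\phi_Q,
 \qquad
 L_0\;u\,\ex{\lambda}=\Big(|u|+\frac{(\lambda,\lambda)}{2}-(\lambda,Q)\Big)\,u\,\ex{\lambda}.
\end{equation}

\section{The case \texorpdfstring{$B_n,\ell=4$}{Bn, l=4}}\label{sec_Bn}

\subsection{Lattices}

Let $\alpha_1,\ldots,\alpha_n$ be the simple roots of $B_n$, where the short root $\alpha_n$ has $(\alpha_n,\alpha_n)=2$ and $B_1=A_1$. Let $\Lambda_R$ and $\Lambda_R^\vee$ be the root and coroot lattices, and let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. For $\ell=4$ the data of \cite{FL18} are
$$\Lambda^\oshort=\tfrac{1}{\sqrt2}\Lambda_R,\qquad
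\Lambda^\olong=\sqrt2\,\Lambda_R^\vee,\qquad
Q=\sqrt2\,\rho^\vee-\tfrac{1}{\sqrt2}\,\rho.$$
We use coordinates $\lambda=\sum_i\lambda_i\eps_i$ in the orthonormal basis of rescaled positive short roots
$$\eps_i:=(\alpha_i+\cdots+\alpha_n)/\sqrt2.$$
The positive roots divided by $\sqrt2$ are the $\eps_i\pm\eps_j$ with $i<j$ and the $\eps_i$. The positive coroots multiplied by $\sqrt2$ are the same $\eps_i\pm\eps_j$ and the $2\eps_i$. Therefore
$$\Lambda^\oshort=\Z^n,\qquad
\Lambda^\olong=\Big\{\lambda\in\Z^n\;\Big|\;\sum_i\lambda_i\in2\Z\Big\},\qquad
Q=\frac12\sum_i\eps_i.$$
Since $(\lambda,\lambda)\equiv\sum_i\lambda_i$ modulo $2$, the even part of $\V_{\Lambda^\oshort}$ is $\V_{\Lambda^\olong}$. We take $\kappa(\lambda,\mu)=(-1)^{\sum_{i>j}\lambda_i\mu_j}$, so that $\kappa(\eps_i,-\eps_i)=1$. The central charge is $-2n$, and \eqref{eq_TQ} becomes
\begin{equation}\label{eq_TBn}
 T^Q=\frac12\sum_i\Big((\partial\phi_{\eps_i})^2+\partial^2\phi_{\eps_i}\Big),
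 \qquad
 L_0\;u\,\ex{\lambda}=\Big(|u|+\sum_i\frac{\lambda_i(\lambda_i-1)}{2}\Big)\,u\,\ex{\lambda}.
\end{equation}
In particular, all conformal dimensions in $\V_{\Lambda^\oshort}$ lie in $\N_0$.

\subsection{Screening operators}

At $\ell=4$ only the short roots contribute short screening operators \cite[Sections 5.3 and 6.3]{FL18}. These are the $\zem_i:=\zem_{-\eps_i}$.

\begin{definition}
We consider their joint kernel on each of the two lattice algebras:
$$\W_{B_n,\ell=4}:=\bigcap_{i=1}^n\ker_{\V_{\Lambda^\olong}}\zem_i,
\qquad\qquad
\K:=\bigcap_{i=1}^n\ker_{\V_{\Lambda^\oshort}}\zem_i.$$
\end{definition}

The $\zem_i$ are odd derivations, so $\K$ is a super vertex algebra, and its even part is $\W_{B_n,\ell=4}$. Since $\ex{-\eps_i}$ has conformal dimension $1$, the $\zem_i$ preserve conformal dimensions by \eqref{eq_degree}. Hence $\K=\bigoplus_{h\in\N_0}\K_h$.

\subsection{Groundstates}

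\begin{example}
For $n=1$ the groundstates of $\V_{\Lambda^\oshort}$ are spanned by $\vac$ and $\ex{\eps_1}$. The screening kills the first and sends the second to $\vac$.
\end{example}

The general case is the same, one coordinate at a time.

\begin{lemma}\label{lm_ground}
We have $\K_0=\CC\vac$.
\end{lemma}
\begin{proof}
By \eqref{eq_TBn}, the states of conformal dimension $0$ in $\V_{\Lambda^\oshort}$ have the basis $\ex{\lambda}$, $\lambda\in\{0,1\}^n$. The coefficient of $z^{-1}$ in \eqref{eq_vertex} gives
$$\zem_i\,\ex{\lambda}=\begin{cases}0&\text{if }\lambda_i=0,\\ \pm\,\ex{\lambda-\eps_i}&\text{if }\lambda_i=1.\end{cases}$$
So $\zem_i$ kills $\sum_\lambda c_\lambda\ex{\lambda}$ exactly if $c_\lambda=0$ whenever $\lambda_i=1$. Imposing this for all $i$ leaves only $\lambda=0$.
\end{proof}

\section{Identification with symplectic fermions}\label{sec_SF}

\subsection{Symplectic fermions}

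We recall the construction from \cite[Section 3.1]{Abe07}. Take the algebra with odd generators $\psi^i_m,\psi^{*i}_m$, where $1\leq i\leq n$ and $m\in\Z$, and relations
\begin{equation}\label{eq_SF}
 [\psi^i_m,\psi^{*j}_k]_+=m\,\delta_{i,j}\,\delta_{m+k,0},
 \qquad
 [\psi^i_m,\psi^j_k]_+=[\psi^{*i}_m,\psi^{*j}_k]_+=0.
\end{equation}
Let $\V_{\SF_n}$ be the universal module generated by an even vector $\vac$ that is killed by all generators with $m\geq0$. It is a super vertex algebra, generated by $\psi^i:=\psi^i_{-1}\vac$ and $\psi^{*i}:=\psi^{*i}_{-1}\vac$, whose modes are the operators above. Its even part is $\V_{\SF_n^{even}}$, and its Virasoro element is
$$T^{\SF}=\sum_i\psi^{*i}_{-1}\psi^i.$$
The $\psi^i,\psi^{*i}$ have conformal dimension $1$, and $\V_{\SF_n}$ is spanned by products of their negative modes applied to $\vac$. So its conformal dimensions lie in $\N_0$, and $(\V_{\SF_n})_0=\CC\vac$.

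\subsection{Representation theory}

We need one fact about modules (compare \cite[Section 3.1]{Kau95}).

\begin{lemma}\label{lm_modules}
Let $\M=\bigoplus_{h\in\N_0}\M_h$ be a $\V_{\SF_n}$-module, graded by the eigenvalues of $L_0=(T^{\SF})_1$. If $\M_0=0$, then $\M=0$.
\end{lemma}
\begin{proof}
Suppose $\M\neq0$, and let $h$ be minimal with $\M_h\neq0$. By \eqref{eq_normal},
$$L_0=\sum_i\sum_{m\geq1}\big(\psi^{*i}_{-m}\psi^i_m-\psi^i_{-m}\psi^{*i}_m\big)\;-\;\sum_i\psi^i_0\psi^{*i}_0.$$
The positive modes kill $\M_h$ by \eqref{eq_degree}, so on $\M_h$ we have $h\cdot\id=-\sum_i\psi^i_0\psi^{*i}_0$. The right-hand side is nilpotent, because the $2n$ zero modes anticommute and square to zero. Hence $h=0$, and $\M_0\neq0$.
\end{proof}

\subsection{The isomorphism}

The following map is the one in \cite[Section 3.2]{DR17} and \cite[Section 7.5]{FL18}. We include the calculation.

\begin{lemma}\label{lm_map}
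There is a homomorphism of super vertex algebras $\iota:\V_{\SF_n}\to\K$ with
$$\psi^i\longmapsto\Psi^i:=\ex{-\eps_i},\qquad
\psi^{*i}\longmapsto\Psi^{*i}:=\partial\,\ex{\eps_i},\qquad
T^{\SF}\longmapsto T^Q.$$
\end{lemma}
\begin{proof}
We check \eqref{eq_SF} for the modes of $\Psi^i,\Psi^{*i}$. If $\lambda,\mu\in\{\pm\eps_1,\ldots,\pm\eps_n\}$ are not opposite, then \eqref{eq_vertex} has no pole. By \eqref{eq_commutator} the fields of $\ex{\lambda}$ and $\ex{\mu}$ then anticommute, and so do their derivatives. Only the pair $\Psi^{*i},\Psi^i$ remains, and for it \eqref{eq_vertex} gives
\begin{align*}
\Y(\Psi^{*i},z)\,\Psi^i
&=\frac{d}{dz}\Big(z^{-1}\vac+\partial\phi_{\eps_i}+\frac z2\big((\partial\phi_{\eps_i})^2+\partial^2\phi_{\eps_i}\big)+O(z^2)\Big)\\
&=-z^{-2}\vac+\frac12\big((\partial\phi_{\eps_i})^2+\partial^2\phi_{\eps_i}\big)+O(z).
\end{align*}
By \eqref{eq_commutator}, the singular part yields the last relation $[\Psi^{*i}_k,\Psi^i_m]_+=-k\,\delta_{m+k,0}=m\,\delta_{m+k,0}$. By \eqref{eq_TBn}, the constant term yields $\sum_i\Psi^{*i}_{-1}\Psi^i=T^Q$.

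Nonnegative modes kill the vacuum. So by universality there is a linear map $\iota:\V_{\SF_n}\to\V_{\Lambda^\oshort}$ with $\iota(\vac)=\vac$ that intertwines the fields of $\psi^i,\psi^{*i}$ with those of $\Psi^i,\Psi^{*i}$. As the former generate $\V_{\SF_n}$, it is a homomorphism of super vertex algebras, and we have just seen that $\iota(T^{\SF})=T^Q$. Finally, $\zem_i=\Psi^i_0$ kills $\vac$ and by \eqref{eq_SF} anticommutes with all $\Psi^j_m,\Psi^{*j}_m$. So the image lies in $\K$.
\end{proof}

\begin{theorem}\label{thm_main}
For every $n\geq1$ the map $\iota:\V_{\SF_n}\to\K$ is an isomorphism of super vertex algebras that preserves the Virasoro elements. On the even parts it is an isomorphism of vertex operator algebras
$$\V_{\SF_n^{even}}\;\cong\;\W_{B_n,\ell=4}.$$
\end{theorem}
\begin{proof}
Regard $\K$ as a $\V_{\SF_n}$-module via $\iota$. Since $\iota(T^{\SF})=T^Q$, its grading by $(T^{\SF})_1$ is the grading $\K=\bigoplus_{h\in\N_0}\K_h$ of Section \ref{sec_Bn}. Thus the kernel and the cokernel of $\iota$ are $\V_{\SF_n}$-modules graded by conformal dimensions in $\N_0$. In dimension $0$, the map $\iota$ is the bijection $\CC\vac\to\CC\vac$ by Lemma \ref{lm_ground}. So kernel and cokernel vanish in dimension $0$, and by Lemma \ref{lm_modules} they vanish altogether. The second statement follows because $\iota$ preserves parity.
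\end{proof}

\subsection{Graded dimension}

The graded dimension of the kernel is an input to the proof in \cite{FL18}. Here it is a consequence.

\begin{corollary}
With $c=-2n$, the trace of $t^{L_0-c/24}$ on $\W_{B_n,\ell=4}$ is
$$\frac{t^{n/12}}{2}\Big(\prod_{m\geq1}(1+t^m)^{2n}+\prod_{m\geq1}(1-t^m)^{2n}\Big).$$
\end{corollary}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\V_{\SF_n}$ is, as a graded space, an exterior algebra with $2n$ generators in each degree $m\geq1$. Take the even part and apply Theorem \ref{thm_main}.
\end{proof}

\section{Other degenerate cases}

The proof used little that is special to fermions. It needs a map to the screening kernel that preserves the Virasoro element, and a list of the conformal dimensions in which modules of its source can have groundstates. Bijectivity then has to be checked in these dimensions only. For symplectic fermions the list has a single entry. We make no claim about the remaining degenerate cases of \cite[Section 9]{FL18}.

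\begin{question}
For $C_n$ and $F_4$ at $\ell=4$, and for $G_2$ at $\ell=6$, is there a (super) vertex algebra, given by generators and relations, that can be identified with the screening kernel by such a finite check?
\end{question}

\end{document}
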